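\documentclass[11pt,reqno]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eqdef}{\triangleq}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\TV}{\mathsf{TV}}
\newcommand{\KL}{\mathsf{KL}}
\newcommand{\GoF}{\mathsf{GoF}}
\newcommand{\TS}{\mathsf{TS}}
\newcommand{\LF}{\mathsf{LFHT}}
\newcommand{\cat}{\mathsf{CAT}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\PD}{\mathcal{P}_{\mathsf{D}}}
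\newcommand{\nX}{n_{\mathsf{X}}}
\newcommand{\nY}{n_{\mathsf{Y}}}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\poi}{Poi}
\DeclareMathOperator{\ber}{Ber}
\DeclareMathOperator{\bin}{Bin}

\title{Optimal testing by classification over arbitrary classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A classifier-accuracy test ($\cat$) trains a binary classifier on part of the data and counts its labels on the rest. Gerber, Han and Polyanskiy showed that such tests are minimax optimal, or nearly so, for goodness-of-fit, two-sample and likelihood-free hypothesis testing ($\LF$) over four classes of distributions.

We prove a version of their theorem for every class. Any test with sample size $n$ and error $\delta\ge e^{-n}$ can be turned into a $\cat$ at the cost of a factor $O(\log(en/\log(1/\delta)))$ in sample size, and this factor is sharp. For classifiers with real-valued output the cost is a universal constant. For discrete distributions we construct a $\cat$ that is optimal up to constants, which solves the open problem in their paper. We also obtain the sample complexity of discrete $\LF$ with three different sample sizes, up to constants and including its dependence on $\delta$. Finally, we show that over any class, $\LF$ with $n$ simulated and $m\le n$ real observations is equivalent to distribution-free two-sample testing at level $\delta^{n/m}$.
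\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Suppose that a statistician holds a sample $X$ from $p$ and a sample $Y$ from $q$, and wants to know whether $p=q$. A popular recipe, due to Friedman \cite{Fri04}, is to train a classifier to tell the samples apart and to check whether it beats guessing on fresh data. The same recipe is used in the sciences when $p$ and $q$ are two simulators and one must decide which of them produced an experimental sample $Z$. The first task is two-sample testing ($\TS$), or goodness-of-fit testing ($\GoF$) if $q$ is known. The second is likelihood-free hypothesis testing ($\LF$).

The recipe is restrictive. A general test can examine all observations jointly, whereas a classifier examines the fresh observations one at a time and keeps one bit of each. Nevertheless, Gerber, Han and Polyanskiy \cite{GHP23} proved that it attains the minimax sample complexity for H\"older densities, for Gaussian sequences with mean in a Sobolev ellipsoid, and for discrete distributions bounded by a multiple of the uniform one. For the class $\PD(k)$ of all distributions on $k$ symbols their tests lose logarithmic factors, and they asked whether these can be removed.

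Their classifiers are designed and analysed class by class. This leaves a broader question: is the optimality of classification a feature of these models, or of testing in general? We answer both questions.

\subsection{Informal description of the results}

We identify a binary classifier on a space $\cX$ with the \emph{separating set} $S\subseteq\cX$ that it labels $1$. A real-valued classifier, or \emph{score}, is a function $f:\cX\to[-1,1]$. For held-out samples $A,B$ of size $v$ put
\[
T_f(A,B)\eqdef\frac1v\sum_{i=1}^v\big(f(A_i)-f(B_i)\big),\qquad T_S\eqdef T_{\one_S}.
\]
As in \cite{GHP23}, a \emph{classifier-accuracy test} ($\cat$) learns $S$ from training data and thresholds $|T_S|$. A \emph{score test} learns $f$ and thresholds $T_f$.

Some restriction on the threshold is needed, since otherwise one could run any test on the training data and hide its answer in the threshold. All our tests are \emph{calibrated}: their type-I error bound holds conditionally on every value of the training data. They therefore have power only if the classifier really separates $p$ from $q$.

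\begin{theorem}[informal]\label{thm:informal}
Consider $\GoF$, $\TS$ or $\LF$ with error probability $\delta$.
\begin{enumerate}
\item Over every class of distributions, a score test attains the minimax sample complexity up to a universal constant.
\item Over every class, a $\cat$ attains the minimax sample complexity $n$ up to a factor of order $\log(en/\log(1/\delta))$. For some classes this factor is unavoidable.
\item Over $\PD(k)$, a $\cat$ attains the minimax sample complexity up to a universal constant, even when the samples have different sizes.
\end{enumerate}
\end{theorem}

The first two parts concern sample complexity only: the classifiers behind them are not claimed to be efficiently computable. The classifier in the third part is computed directly from histograms.

\subsection{Proof sketch}

Write $pf=\int f\dd p$ and $\sep(S)=p(S)-q(S)$. We measure the quality of a set and of a score by
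\[
h(S)\eqdef\Big(\sqrt{p(S)}-\sqrt{q(S)}\Big)^2,\qquad
G(f)\eqdef pf-qf-\frac16\big(pf^2+qf^2\big).
\]
The first quantity combines the separation and the size of a set, which are tracked separately in \cite{GHP23}. The second is concave in $f$. It has a simple meaning: if a fair label $\sigma=\pm1$ selects $p$ or $q$, then predicting $\sigma$ by $f/3$ has square loss $1-G(f)/3$. Both quantities control the amount of held-out data that is needed.

\begin{lemma}\label{lem:test}
Fix $S$, $f$ and $\delta\in(0,1)$. Let $A\sim p^{\otimes v}$ and $B,B'\sim q^{\otimes v}$ be independent.
\begin{enumerate}
\item[(a)] Let $u=\sqrt{\log(6/\delta)/v}$ and let $\tilde q$ be the fraction of $B'$ lying in $S$. Reject when
\[
|T_S(A,B)|>4u\sqrt{\tilde q}+8u^2.
\]
This has probability at most $\delta$ if $p=q$, and at least $1-\delta$ if $v\,h(S)>100\log(6/\delta)$.
\item[(b)] Reject when
\[
v\,T_f(A,B)>\Big(2\log(1/\delta)\sum_{i}(f(A_i)-f(B_i))^2\Big)^{1/2}.
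\]
This has probability at most $\delta$ if $p=q$, and at least $1-\delta$ if $v\,G(f)\ge42\log(1/\delta)$.
\end{enumerate}
\end{lemma}

Given an arbitrary test with $n$ observations and error $\delta$, our task is thus to learn a score with $G(f)\gtrsim\log(1/\delta)/n$, and to do so with probability $1-\delta$.

We first modify the test, by random subsampling, so that it is valid under every null distribution. In particular it then rarely rejects when the class labels are replaced by coin flips. Next we reveal the true labels one by one. The conditional probability of rejection climbs from about $\delta$ to about $1$, and its relative increments are predictions of the labels, with total logarithmic gain of order $\log(1/\delta)$. Finally we average these predictors over all orderings of a larger sample. A change of measure shows that the average is good with high probability, and not only in expectation. Thresholding it gives a set, and this is the only step that loses a logarithm.

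For $\PD(k)$ we avoid the loss by writing down three sets, one of which has optimal quality.

\subsection{Prior work and contribution}

Classifier-based tests are studied in \cite{Fri04,LO17,KRSW21}, and scores trained with square loss in \cite{KSB22}. The closest work to ours is \cite{GHP23}. We know of no earlier optimality result for either kind of test that holds over arbitrary classes.

Over $\PD(k)$, the high-probability sample complexities of $\GoF$ and $\TS$ were found in \cite{DGPP18,DGKPP21}. That of $\LF$ with two simulated samples of equal size was found in \cite{GP24,GHP23}, following \cite{HM12}. Kumar, Pote and Scarlett \cite{KPS26} recently treated unequal simulated samples, for constant error and up to polylogarithmic factors in $k$. We remove these factors, find the dependence on $\delta$, and attain the result by a $\cat$.

It is shown in \cite{GP24} that $\LF$ is equivalent to two-sample testing with unequal sample sizes when real observations outnumber simulated ones. In the opposite regime the trade-off between the two has been computed class by class, and its shape depends on the class \cite{GP24,JP25}. Theorem \ref{thm:equiv} gives an equivalence in that regime. For minimax testing with two prescribed error probabilities, see \cite{Kim26}.

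Several of our tools are borrowed. Turning a distinguisher into a predictor of the next label goes back to Yao \cite{Yao82}, and is used in \cite{Vad17,KL18} to derive learning from refutation. It gives an accuracy advantage of order $1/n$, which on its own would call for $n^2$ held-out observations. We use a multiplicative form of the argument, in the spirit of testing by betting \cite{SR24}. Averaging over subsamples is bagging \cite{Bre96}, and \cite{Lar23,ACSZ23} also obtain high-probability learning guarantees by aggregation. Conditioning on a bad event and applying the chain rule is Marton's method \cite{Mar86}. Lemma \ref{lem:reverse} is a special case of reverse hypercontractivity \cite{Bor82,MOS13}. For \emph{known} $p$ and $q$, the logarithmic cost of binary quantization and its sharpness are due to Pensia, Jog and Loh \cite{PJL22}; see also \cite{BNOP21}. Proposition \ref{prop:round} and Theorem \ref{thm:sharp} adapt their ideas.

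\subsection{Structure}

Section \ref{sec:results} defines the problems and states the theorems. Section \ref{sec:general} constructs classifiers for arbitrary classes, and Section \ref{sec:discrete} does so for discrete distributions. Proofs are in the appendix, with the lower bounds in Appendix \ref{app:lower}.

\section{Results}\label{sec:results}

\subsection{Technical preliminaries}

Throughout the theorems, $\delta\in(0,1/4]$ and $L\eqdef\log(1/\delta)$. The constants $c,C>0$, and those hidden in $O(\cdot)$ and $\gtrsim$, are universal and may change from line to line. All functions are measurable. Tests may be randomized, and are identified with their probability of choosing $H_1$.

\subsubsection{The three testing problems}

Let $\cP$ be any class of distributions on $\cX$. Let $\cA\subseteq\cP^2$ be any set of pairs such that $(p,q)\in\cA$ implies $(q,p)\in\cA$. The setting of \cite{GHP23} is $\cA=\{(p,q)\in\cP^2:\TV(p,q)\ge\epsilon\}$, but any other notion of separation is allowed. Let $X\sim p^{\otimes\nX}$ and $Y\sim q^{\otimes\nY}$ be independent, where without loss of generality $\nX\le\nY$.

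\begin{definition}
In \textbf{two-sample testing} we observe $X,Y$ and test
\[
H_0:p=q\in\cP\qquad\text{versus}\qquad H_1:(p,q)\in\cA.
\]
\end{definition}

\begin{definition}
\textbf{Goodness-of-fit testing} has the same hypotheses, but $q$ is known and the test may depend on it. As $q$ can be simulated, we put $\nY=\infty$.
\end{definition}

\begin{definition}
In \textbf{likelihood-free hypothesis testing} we are promised that $(p,q)\in\cA$. We observe $X,Y$ and an independent sample $Z$, and test
\[
H_0:Z\sim q^{\otimes m}\qquad\text{versus}\qquad H_1:Z\sim p^{\otimes m}.
\]
\end{definition}

A test \emph{solves} one of these problems if both of its worst-case error probabilities are at most $\delta$.

\subsubsection{Effective sample sizes}

The \emph{target sample} is $X$ in $\GoF$ and $\TS$, and $Z$ in $\LF$. In all three problems it has law $q$ under $H_0$ and law $p$ under $H_1$, and our tests compare its held-out part with that of $Y$. Define
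\[
(\nu,n_p,n_q)\eqdef
\begin{cases}
(\nX,\ \nX,\ \nY)&\text{for }\GoF\text{ and }\TS,\\
(m\wedge\nY,\ \nX\vee m,\ \nY)&\text{for }\LF.
\end{cases}
\]
Thus $\nu$ is the size of the smaller of the two samples being compared, and under $H_1$ we have $n_p$ observations from $p$ and $n_q$ from $q$. Note that $\nu\le n_p\wedge n_q$.

\subsection{Minimax sample complexity of classifier-accuracy tests}

Our main result applies to any test, and hence to a minimax optimal one.

\begin{theorem}[arbitrary classes]\label{thm:main}
Suppose that some test solves $\GoF$, $\TS$ or $\LF$ for $(\cP,\cA)$, with sample sizes satisfying $\nu\ge L$. Multiply all sample sizes by $C$. Then:
\begin{enumerate}
\item[(a)] a calibrated score test solves the same problem;
\item[(b)] a calibrated $\cat$ solves the same problem, once $C\nu\log(e\nu/L)$ further observations are added to the target sample and to $Y$.
\end{enumerate}
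\end{theorem}

The condition $\nu\ge L$ can always be met by adding $\lceil L\rceil$ observations to each sample. It holds automatically, up to a constant, for the classes in \cite{GHP23}. The logarithm in part (b) cannot be improved.

\begin{theorem}[the cost of binary output]\label{thm:sharp}
For every $\delta$ there are arbitrarily large $\nu$ and a two-element class $\cP=\{p,q\}$, with $\cA=\{(p,q),(q,p)\}$, such that the following holds. All three problems can be solved with samples of size $\nu$. Yet any calibrated test that solves one of them, and sees the held-out target observations only through their membership in a learned set $S$, needs at least $c\,\nu\log(e\nu/L)$ such observations.
\end{theorem}

Removing the logarithm therefore requires using the structure of the class. For discrete distributions put
\[
h_\star(a,b)\eqdef\min\left\{\epsilon^2,\ \frac{(a\wedge b)\,\epsilon^4}{k},\ \frac{ab\,\epsilon^4}{k^2}\right\}.
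\]

\begin{theorem}[discrete distributions]\label{thm:discrete}
Let $k\ge10$, $\epsilon\in(0,1/8]$, $\cP=\PD(k)$ and $\cA=\{\TV\ge\epsilon\}$. Each of $\GoF$, $\TS$ and $\LF$ is solved by a calibrated $\cat$ if
\[
\nu\,h_\star(n_p,n_q)\ge C\log(1/\delta),
\]
and by no test at all if $\nu\,h_\star(n_p,n_q)\le c\log(1/\delta)$.
\end{theorem}

For example, for $\LF$ with $\nX=\nY=n$ the condition reads
\[
n\wedge m\gtrsim\frac{L}{\epsilon^2},\qquad
n(n\wedge m)\gtrsim\frac{kL}{\epsilon^4},\qquad
n^2m\gtrsim\frac{k^2L}{\epsilon^4}.
\]
Table \ref{tab} compares Theorem \ref{thm:discrete} with earlier results. Its first two rows are the cases left open in \cite[Table 2]{GHP23}.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.5}
\caption{Testing over $\PD(k)$. Here $n_0=\sqrt{kL}/\epsilon^2+L/\epsilon^2$, and $\tilde n_0$ is the same expression with $(\epsilon,\delta)$ replaced by $(\epsilon/\log k,\delta/k)$. The first two rows assume $k\ge L/\epsilon^4$.}\label{tab}
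\medskip
\begin{tabular}{p{3.6cm}|p{5.9cm}|p{5cm}}
Problem&Earlier result&This paper (by a $\cat$)\\\hline
$\GoF$, $\nX=n$&$\cat$ if $n\gtrsim\tilde n_0$ \cite{GHP23}&$n\gtrsim n_0$\\\hline
$\LF$, $\nX=\nY=n<m$&$\cat$ if $n\gtrsim\tilde n_0$ and\newline $mn^2\gtrsim k\tilde n_0^2\log(k/\delta)$ \cite{GHP23}&$n\gtrsim n_0$ and $mn^2\gtrsim kn_0^2$\\\hline
$\LF$, $\nX\ne\nY$&tight up to $\operatorname{polylog}(k)$,\newline for error $1/3$ \cite{KPS26}&tight up to constants,\newline for all $\delta\le1/4$
\end{tabular}
\end{table}

\subsection{Likelihood-free testing as two-sample testing}

A learned score can be reused with any amount of held-out data. This gives a description of the trade-off between simulated and real observations that holds for every class.

\begin{theorem}\label{thm:equiv}
Let $(\cP,\cA)$ be arbitrary and $L\le m\le n$.
\begin{enumerate}
\item[(a)] Suppose that $\LF$ can be solved with sizes $(\nX,\nY,m)=(n,n,m)$. Then some two-sample test with $Cn$ observations per sample has type-II error at most $\delta$ on $\cA$, and type-I error at most $\delta^{n/m}$ under every distribution on $\cX$.
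\item[(b)] Suppose that some two-sample test with $n$ observations per sample has type-II error at most $\delta$ on $\cA$, and type-I error at most $\delta^{n/m}$ under $(p+q)/2$ for all $(p,q)\in\cA$. Then $\LF$ can be solved with sizes $(Cn,Cn,Cm)$.
\end{enumerate}
\end{theorem}

If $\cP$ is convex, the ordinary type-I guarantee over $\cP$ suffices in part (b). As an illustration, replace $L$ by $nL/m$ in the three conditions for two-sample testing over $\PD(k)$, namely $n\gtrsim L/\epsilon^2$, $n^2\gtrsim kL/\epsilon^4$ and $n^3\gtrsim k^2L/\epsilon^4$. The result is exactly the three conditions for $\LF$ displayed above.

\section{Learning separating sets}\label{sec:learning}

\subsection{The general case}\label{sec:general}

\subsubsection{Making a test distribution-free}

We will need to run a test on the mixture $(p+q)/2$. This mixture may lie outside $\cP$, where the given test has no guarantee. The first step removes this obstacle.

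\begin{proposition}\label{prop:free}
Let $\cY$ be a measurable space, $\phi:\cY^s\to[0,1]$ and $\rho\in(0,1)$. One can construct $\Psi:\cY^{8s}\times\cY^{8s}\to\{0,1\}$ from $\phi$ and $\rho$ so that, for all distributions $P,Q$ and independent $y\sim P^{\otimes8s}$, $y'\sim Q^{\otimes8s}$,
\begin{align*}
\E\Psi(y,y')&\le\sqrt{2\rho}\qquad\text{if }P=Q,\\
\E[1-\Psi(y,y')]&\le\frac{P^{\otimes s}(1-\phi)+Q^{\otimes s}\phi+e^{-s}}{\rho}.
\end{align*}
\end{proposition}

The new test rejects when $\phi$ is close to $1$ on nearly all subsamples of $y$ and close to $0$ on nearly all subsamples of $y'$.

\subsubsection{From a test to a score}

The next proposition is the core of the paper. The test in it may use an auxiliary random input $R$. This input is independent of all the other samples in the statement, but its law may depend on $p$ and $q$.

\begin{proposition}\label{prop:score}
Let $\Psi(x,y;R)\in[0,1]$ be a test on $x,y\in\cX^N$, and let $\alpha\in[e^{-N},1)$. There is a procedure, depending only on $\Psi$ and $\alpha$, that computes a score $f$ from $R$ and $16N$ observations from each of $p$ and $q$, with the following guarantee. If
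\begin{align*}
\E\Psi&\le\alpha&&\text{for }(x,y)\sim\big(\tfrac{p+q}{2}\big)^{\otimes 2N},\\
\E\Psi&\ge1-\beta&&\text{for }(x,y)\sim p^{\otimes N}\otimes q^{\otimes N},
\end{align*}
then
\[
\P\left(G(f)<\frac{\log(1/\alpha)}{16N}\right)\le2\beta+2\alpha^{1/12}.
\]
\end{proposition}

A solution to any of our three problems provides a function $\phi$ to which Propositions \ref{prop:free} and \ref{prop:score} can be applied in turn. The result is the following.

\begin{corollary}\label{cor:score}
Under the assumptions of Theorem \ref{thm:main}, one can compute a score $f$ from $O(n_p)$ observations from $p$ and $O(n_q)$ from $q$ such that, for every $(p,q)\in\cA$,
\[
\P\left(G(f)\ge\frac{L}{10240\,\nu}\right)\ge1-\frac\delta4.
\]
In the case of $\GoF$ the procedure may depend on $q$.
\end{corollary}

\subsubsection{From a score to a set}

For $t\in[-1,1]$ let $S_t=\{f>t\}$ if $t\ge0$, and $S_t=\{f<t\}$ if $t<0$. These sets are good on average when $|t|$ is spread evenly on a logarithmic scale.

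\begin{proposition}\label{prop:round}
Suppose that $G(f)\ge g$, where $g\in(0,1]$. Let $\pi$ be the distribution on $[-1,1]$ with density proportional to $1/(|t|\vee\sqrt g)$. Then
\[
\int h(S_t)\dd\pi(t)\ge\frac{2g}{9\,(2+\log(1/g))}.
\]
\end{proposition}

It remains to pick one threshold. A union bound over the candidates would cost an additional iterated logarithm, so we use exponential weights, as in PAC-Bayesian theory \cite{Cat07}.

\begin{lemma}\label{lem:select}
Let $(S_t)$ be any family of sets, let $\pi$ be a distribution on its indices, and put $\bar h=\int h(S_t)\dd\pi(t)$. Let $\hat h_t$ be the plug-in estimate of $h(S_t)$ from $v$ observations from each of $p$ and $q$. Draw $\hat t$ with density proportional to $\exp(v\hat h_t/24)$ with respect to $\pi$. Then
\[
\P\big(h(S_{\hat t})<\bar h/8\big)\le4e^{-v\bar h/96}.
\]
\end{lemma}

\subsection{The discrete case}\label{sec:discrete}

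Suppose that we have $O(a)$ observations from $p$ and $O(b)$ from $q$. Since $h$ is symmetric in $p$ and $q$, we may assume $a\le b\le\infty$. Put $t=b\wedge k$. From disjoint parts of the data form independent counts
\[
X_i\sim\poi(ap_i),\qquad Y_i\sim\poi(aq_i),\qquad V_i\sim\poi(tq_i),\qquad i\in[k].
\]
Given these, draw independent coins $B_i\sim\ber(1/(1+V_i))$ and $C_i\sim\ber(1/2)$. Our three candidates are
\begin{align*}
S_0&=\{i:X_i>Y_i,\text{ or }X_i=Y_i\text{ and }C_i=1\},\\
S_+&=\{i:X_i=1,\ Y_i=0,\ B_i=1\},\\
S_-&=\{i:X_i=0,\ Y_i=1,\ B_i=1\}.
\end{align*}
The set $S_0$, and the idea of considering two one-sided sets together, come from \cite{GHP23}. The coins $B_i$ are a variant of flattening \cite{DK16} in which a frequent symbol is dropped at random instead of being split.

The logarithms in \cite{GHP23} arise from sorting the symbols into $O(\log k)$ buckets by mass and keeping one bucket. The coins $B_i$ treat all masses at once. They do not rule out a rare heavy symbol entering the set, which matters when $\delta$ is small. Keeping only symbols seen exactly once takes care of this, because it gives symbol $i$ an additional weight $e^{-a(p_i+q_i)}$.

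\begin{proposition}\label{prop:discrete}
Let $p,q\in\PD(k)$ with $\TV(p,q)\ge\epsilon$. Choose $\hat S\in\{S_0,S_+,S_-\}$ by Lemma \ref{lem:select}, with uniform $\pi$ and $v=a$ fresh observations from each distribution. Then
\[
\P\big(h(\hat S)<c\,h_\star(a,b)\big)\le C\exp\big(-c\,a\,h_\star(a,b)\big).
\]
\end{proposition}

\appendix

\section{Auxiliary Lemmas}

The first lemma collects standard facts; part (a) is due to Okamoto \cite{Oka59}. We write $\aff(P,Q)=\int\sqrt{\mathrm dP\,\mathrm dQ}$ for the Hellinger affinity, which is multiplicative over products.

\begin{lemma}\label{lem:standard}
Let $s,v\ge1$ be integers and $\delta\in(0,1/4]$.
\begin{enumerate}
\item[(a)] If $v\hat\theta\sim\bin(v,\theta)$, then $\P\big(|\hat\theta^{1/2}-\theta^{1/2}|\ge u\big)\le2e^{-vu^2}$ for $u\ge0$.
\item[(b)] $\P(\bin(8s,1/2)<s)\le e^{-s}/2$, and $\P(\poi(\lambda)>3s)\le e^{-s}$ for $\lambda\le s$.
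\item[(c)] If $K$ is odd and each of $K$ independent decisions errs with probability at most $\delta$, then their majority errs with probability at most $\delta^{K/10}$.
\item[(d)] Both errors of the likelihood-ratio test between $P$ and $Q$ are at most $\aff(P,Q)$. If some test has both errors at most $\delta$, then $\aff(P,Q)^2\le\delta^{1/5}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is the Chernoff bound combined with $\KL(\ber(x)\|\ber(\theta))\ge(\sqrt x-\sqrt\theta)^2$. In part (b), Hoeffding's inequality gives $e^{-9s/4}$ and the Chernoff bound gives $e^{(e-1)\lambda-3s}$.

The function $4\delta^{4/5}(1-\delta)$ increases on $(0,1/4]$ and is less than $1$ at $1/4$, so $4\delta(1-\delta)\le\delta^{1/5}$. Part (c) now follows from the Chernoff bound $(4\delta(1-\delta))^{K/2}$. Part (d) follows from $1-\aff\le\TV\le(1-\aff^2)^{1/2}$, since a test with both errors at most $\delta$ forces $\TV\ge1-2\delta$.
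\end{proof}

\begin{lemma}\label{lem:reverse}
Let $y\sim P^{\otimes N}$. Obtain $y'$ from $y$ by resampling each coordinate from $P$, independently with probability $1/2$. Then for bounded $F,F'\ge0$,
\[
\E\big[F(y)^2F'(y')^2\big]\ge(\E F(y))^2(\E F'(y))^2.
\]
\end{lemma}

\begin{proof}
Let $N=1$. We may assume that $PF=PF'=1$. If $a,b$ are the standard deviations of $F,F'$ under $P$, then
\[
P\big[(FF')^2\big]\ge2P[FF']-1\ge1-2ab,\qquad
P[F^2]\,P[F'^2]=(1+a^2)(1+b^2)\ge1+2ab.
\]
The left side of the claim is the average of these two quantities, so it is at least $1$. For general $N$, apply this to the last coordinate conditionally on the others, and use induction.
\end{proof}

We also use two estimates for the set $S_0$ of Section \ref{sec:discrete}, proved in \cite[Appendices C.1 and C.2]{GHP23}.

\begin{lemma}[\cite{GHP23}]\label{lem:GHP}
For all $p,q\in\PD(k)$, the variable $\sep(S_0)$ is sub-Gaussian with variance proxy $O(1/a)$, and
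\[
\E\sep(S_0)\gtrsim\sum_{i\in[k]}\min\left\{\frac{a(p_i-q_i)^2}{\sqrt{a(p_i\wedge q_i)+1}},\ |p_i-q_i|\right\}.
\]
\end{lemma}

\section{Omitted Proofs from Section \ref{sec:intro}}

\subsection{Proof of Lemma \ref{lem:test}}

(a) Let $\hat p,\hat q$ be the fractions of $A,B$ lying in $S$. By Lemma \ref{lem:standard}(a), with probability at least $1-\delta$ we have $|\sqrt{\hat p}-\sqrt{p(S)}|\le u$, and both $\sqrt{\hat q}$ and $\sqrt{\tilde q}$ are within $u$ of $\sqrt{q(S)}$. Work on this event and write
\[
|T_S|=\big|\sqrt{\hat p}-\sqrt{\hat q}\big|\cdot\big(\sqrt{\hat p}+\sqrt{\hat q}\big).
\]
If $p=q$, this is at most $2u(2\sqrt{\tilde q}+4u)$, so we accept. If $h(S)>100u^2$, the first factor exceeds $8u$. The second is then at least $\max\{8u,\sqrt{\tilde q}-2u\}\ge\sqrt{\tilde q}/2+3u$, so we reject.

(b) Let $D_i=f(A_i)-f(B_i)$ and $L=\log(1/\delta)$. If $p=q$ the $D_i$ are symmetric, and the claim is Hoeffding's inequality conditionally on their absolute values.

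For the power, put $\zeta_i=D_i-D_i^2/24$. Since $(2L\sum D_i^2)^{1/2}\le12L+\sum D_i^2/24$, we reject whenever $\sum\zeta_i>12L$. From $\E D_i^2\le2(pf^2+qf^2)$ we get $\E\zeta_i\ge G(f)+\E D_i^2/24$. Also $|\zeta_i|\le\frac{13}{12}|D_i|\le3$. Using $e^x\le1+x+x^2$ for $|x|\le1$,
\[
\E e^{-\zeta_i/30}\le1-\frac{G(f)}{30}-\left(\frac1{720}-\frac{(13/12)^2}{900}\right)\E D_i^2\le e^{-G(f)/30}.
\]
Hence $\P(\sum\zeta_i\le12L)\le\exp((12L-vG(f))/30)\le\delta$. \qed

\section{Omitted Proofs from Section \ref{sec:learning}}

\subsection{Proof of Proposition \ref{prop:free}}

For $I\subseteq[8s]$, let $\phi_I(y)$ be $\phi$ applied to the first $s$ coordinates of $y$ with index in $I$, and put $\phi_I=0$ if $|I|<s$. Let $U(y)$ be the average of $\phi_I(y)$ over all subsets $I$. Define
\[
E_1=\{U\ge1-\rho\},\qquad E_0=\{U\le\rho\},\qquad\Psi(y,y')=\one_{E_1}(y)\one_{E_0}(y').
\]
By Lemma \ref{lem:standard}(b), $P^{\otimes8s}(1-U)\le P^{\otimes s}(1-\phi)+e^{-s}$. Also $Q^{\otimes8s}U\le Q^{\otimes s}\phi$. Markov's inequality gives the second claim.

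For the first claim we use a coupling. Draw $y\sim P^{\otimes8s}$ and an independent uniform subset $I$, and obtain $y''$ from $y$ by resampling the coordinates outside $I$. Then $\phi_I(y)=\phi_I(y'')$, and so
\[
\one_{E_1}(y)\one_{E_0}(y'')\le\one_{E_1}(y)\big(1-\phi_I(y)\big)+\one_{E_0}(y'')\phi_I(y'').
\]
The set $I$ is independent of $y$, and it is also independent of $y''$. Averaging over $I$ shows that each term on the right has mean at most $\rho$. By Lemma \ref{lem:reverse},
\[
\big(P^{\otimes8s}(E_1)\,P^{\otimes8s}(E_0)\big)^2\le\P(y\in E_1,\ y''\in E_0)\le2\rho.
\]
When $P=Q$, the left side is $(\E\Psi)^2$. \qed

\subsection{Proof of Proposition \ref{prop:score}}

Put $\ell=\log(1/\alpha)$ and $M=8N$. Let $J$ be the law of a labeled point $\xi=(W,\sigma)$, where $\sigma$ is a uniform sign, $W\sim p$ if $\sigma=1$, and $W\sim q$ if $\sigma=-1$. Using coin flips, we turn our observations into iid points $\xi_1,\dots,\xi_{2M}\sim J$.

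\medskip\noindent\emph{Step 1: the score.}
Let $\Phi(R,W_{1:M},\sigma_{1:M})$ be $\Psi$ applied to the first $N$ points labeled $1$ and the first $N$ points labeled $-1$. Put $\Phi=0$ if either label occurs fewer than $N$ times. For $0\le t\le M$ define
\[
U_t=\alpha+2^{-(M-t)}\sum_{\tau\in\{\pm1\}^{M-t}}\Phi\big(R,W_{1:M},(\sigma_{1:t},\tau)\big).
\]
The $W_j$ are iid with law $(p+q)/2$. Thus the two assumptions, Lemma \ref{lem:standard}(b) and $e^{-N}\le\alpha$ give
\begin{equation}\label{eq:ends}
\E U_0\le2\alpha,\qquad\E[1-\Phi]\le\alpha+\beta.
\end{equation}
For $t\ge1$, let $U_t^\pm(w)$ be the value of $U_t$ when $\xi_t$ is replaced by $(w,\pm1)$, and set
\[
f_t(w)=\frac{U_t^+(w)-U_t^-(w)}{U_t^+(w)+U_t^-(w)}.
\]
This is a score, determined by $R$ and $(\xi_j)_{j\in[M]\setminus\{t\}}$. Since $U_{t-1}$ is the average of $U_t^+(W_t)$ and $U_t^-(W_t)$,
\begin{equation}\label{eq:product}
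U_t=U_{t-1}\big(1+\sigma_tf_t(W_t)\big).
\end{equation}
The procedure outputs the average $f$ of the scores $f_t$, taken over all $t\in[M]$ and all $(2M)!$ orderings of $\xi_1,\dots,\xi_{2M}$.

\medskip\noindent\emph{Step 2: conditioning on failure.}
Let $E=\{G(f)<\ell/(2M)\}$ and $\gamma=\P(E)$. Suppose for a contradiction that $\gamma>2\beta+2\alpha^{1/12}$. Then
\begin{equation}\label{eq:gamma}
\frac{\alpha+\beta}{\gamma}\le\frac12,\qquad\log\frac2\gamma\le\frac\ell{12}.
\end{equation}
Let $\Q$ be the law of $(R,\xi_{1:2M})$ conditioned on $E$. Its density with respect to $\P$ is at most $1/\gamma$. It is invariant under permutations of the $\xi_j$, because $f$ is.

By concavity of the logarithm, $\log U_M=\log(\alpha+\Phi)\ge-\ell(1-\Phi)$. Hence \eqref{eq:ends} and \eqref{eq:gamma} give $\E_\Q\log U_M\ge-\ell/2$. With Jensen's inequality they also give $\E_\Q\log U_0\le\log(2\alpha/\gamma)\le-11\ell/12$. By \eqref{eq:product},
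\begin{equation}\label{eq:gain}
\sum_{t=1}^M\E_\Q\log\big(1+\sigma_tf_t(W_t)\big)\ge\frac{5\ell}{12}.
\end{equation}

\medskip\noindent\emph{Step 3: under $\Q$, each point is nearly fresh.}
Put
\[
\kappa_j=\E_\Q\,\KL\big(\Q_{\xi_j|R,\xi_{1:j-1}}\,\big\|\,J\big).
\]
The conditional laws exist because $\Q$ has a density with respect to a product measure. By the chain rule, $\sum_{j=1}^{2M}\kappa_j\le\KL(\Q\|\P)=\log(1/\gamma)$. Dropping $\xi_1$ from the conditioning in $\kappa_{j+1}$ cannot increase it, by convexity, and yields $\kappa_j$, by exchangeability. So $(\kappa_j)$ is nonnegative and nondecreasing, and
\begin{equation}\label{eq:kappa}
M\kappa_M\le\log(1/\gamma)\le\ell/12.
\end{equation}

\medskip\noindent\emph{Step 4: from the sample to the population.}
For $|x|\le1$,
\[
1+\frac x2-\sqrt{1+x}=\frac{x^2}{2(1+\sqrt{1+x})^2}\ge\frac{x^2}{12}.
\]
Therefore every fixed score $\varphi$ satisfies
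\[
\log\E_J\sqrt{1+\sigma\varphi(W)}\le\E_J\left[\frac{\sigma\varphi(W)}2-\frac{\varphi(W)^2}{12}\right]=\frac{G(\varphi)}4.
\]
Fix $t\in[M]$ and condition, under $\Q$, on $R$ and $(\xi_j)_{j\in[M]\setminus\{t\}}$. This fixes $f_t$. By exchangeability, the conditional law of $\xi_t$ has expected divergence $\kappa_M$ from $J$. Apply the Donsker--Varadhan inequality $\E_\mu F\le\KL(\mu\|J)+\log\E_Je^F$ to this law and to the bounded function $F(w,\sigma)=\frac12\log(1+\sigma f_t(w))$. Taking expectations,
\[
\frac12\E_\Q\log\big(1+\sigma_tf_t(W_t)\big)\le\kappa_M+\frac14\E_\Q G(f_t).
\]
Summing over $t$ and using \eqref{eq:gain} and \eqref{eq:kappa}, we get $\sum_t\E_\Q G(f_t)\ge4(5\ell/24-\ell/12)=\ell/2$. By concavity of $G$ and exchangeability,
\[
\E_\Q G(f)\ge\frac1M\sum_{t=1}^M\E_\Q G(f_t)\ge\frac{\ell}{2M}.
\]
But $G(f)<\ell/(2M)$ holds $\Q$-almost surely, a contradiction. \qed

\subsection{Proof of Corollary \ref{cor:score}}

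Fix $(p,q)\in\cA$ and let $\psi$ solve the problem. We define an auxiliary input $R$, and a test $\phi$ on $\nu$ pairs $(x_i,y_i)\in\cY=\cX^2$, as follows.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l|l}
Problem&Law of $R$&$\phi$\\\hline
$\GoF$&constant&$\psi(x_{1:\nX})$\\
$\TS$&$q^{\otimes\nY}$&$\psi(x_{1:\nX},R)$\\
$\LF$, $m\le\nY$&$p^{\otimes\nX}\otimes q^{\otimes\nY}$&$\psi(R,x_{1:m})$\\
$\LF$, $m>\nY$&$p^{\otimes m}$&$\psi(x_{1:\nX},y_{1:\nY},R)$
\end{tabular}
\end{center}
In each row, $\E\phi\ge1-\delta$ if the pairs have law $P=p\otimes q$, and $\E\phi\le\delta$ if they have law $Q=q\otimes p$. For the last row, note that under $Q$ the sample $R$ has the same law as the second simulated sample, and that $(q,p)\in\cA$.

Take the majority of $K=1921$ independent copies of $\phi$, and call the result and its auxiliary input $\phi$ and $R$ again. Now $\phi$ uses $s=K\nu$ pairs, and by Lemma \ref{lem:standard}(c) both of its errors are at most $\delta_0=\delta^{K/10}$. Since $\nu\ge L$, we have $e^{-s}\le\delta_0$.

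For each value of $R$, apply Proposition \ref{prop:free} with $\rho=\sqrt{\delta_0}/2$. Given $x,y\in\cX^N$ with $N=16s$, feed the resulting test the two sequences
\[
\big((x_i,y_i)\big)_{i\le8s}\qquad\text{and}\qquad\big((y_i,x_i)\big)_{i>8s}.
\]
If $x$ and $y$ are drawn from the same distribution, these sequences are independent and have the same law, so the rejection probability is at most $\alpha=\delta_0^{1/4}$. If they are drawn from $p$ and $q$, the acceptance probability, averaged over $R$, is at most $\beta=3\delta_0/\rho=6\sqrt{\delta_0}$.

As $\log(1/\alpha)=KL/40\le N$, Proposition \ref{prop:score} applies. It gives
\[
G(f)\ge\frac{KL/40}{256K\nu}=\frac{L}{10240\,\nu}
\]
except with probability $12\delta_0^{1/2}+2\delta_0^{1/48}\le14\delta^4\le\delta/4$. Generating $R$ takes at most $Kn_p$ observations from $p$ and $Kn_q$ from $q$, and the rest takes $O(\nu)$ from each. \qed

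\subsection{Proof of Proposition \ref{prop:round}}

Put $r(t)=p(S_t)+q(S_t)\le2$ and $w(t)=|t|\vee\sqrt g$. The layer-cake formula for $f$ and $f^2$ gives
\[
G(f)\le\int_{-1}^1\Big(|\sep(S_t)|-\frac{|t|}3r(t)\Big)\dd t.
\]
Moreover,
\[
|\sep(S_t)|\le\sqrt{2h(S_t)r(t)}\le\frac{3h(S_t)}{2w(t)}+\frac{w(t)}3r(t).
\]
Since $\int_{-1}^1(w(t)-|t|)\dd t=g$, we obtain
\[
g\le\frac32\int_{-1}^1\frac{h(S_t)}{w(t)}\dd t+\frac{2g}3.
\]
Rearrange and divide by $\int_{-1}^1\mathrm dt/w(t)=2+\log(1/g)$. \qed

\subsection{Proof of Lemma \ref{lem:select}}

Let $\eta_t=|\hat h_t^{1/2}-h(S_t)^{1/2}|$. By Lemma \ref{lem:standard}(a), $\P(\eta_t\ge x)\le4e^{-vx^2/4}$, and so
\[
\E e^{v\eta_t^2/8}\le\int_0^\infty\min\{1,4y^{-2}\}\dd y=4.
\]
We have $h(S_t)/2-\eta_t^2\le\hat h_t\le2h(S_t)+2\eta_t^2$. By Jensen's inequality, the normalizing constant of the density of $\hat t$ is at least $\exp\big(\frac v{24}(\bar h/2-\int\eta_s^2\dd\pi(s))\big)$. Thus, at any $t$ with $h(S_t)<\bar h/8$, this density is at most
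\[
e^{-v\bar h/96}\exp\left(\frac23\cdot\frac{v\eta_t^2}8+\frac13\int\frac{v\eta_s^2}8\dd\pi(s)\right).
\]
By convexity the second factor has mean at most $4$. Integrating over such $t$ with respect to $\pi$ proves the claim. \qed

\subsection{Proof of Proposition \ref{prop:discrete}}

By Lemma \ref{lem:standard}(b), the Poisson counts can be generated from $O(a)$ observations from $p$ and $O(a\vee t)$ from $q$, except with probability $3e^{-a}$. Write
\[
h_\star=h_\star(a,b)=\min\{\epsilon^2,at\epsilon^4/k^2\}\le1.
\]
By Lemma \ref{lem:select}, it suffices to show that one of the three candidates has $h\gtrsim h_\star$, except with probability $Ce^{-cah_\star}$.

Put $\Delta_i=p_i-q_i$ and $s_i=p_i+q_i$. Call $i$ \emph{heavy} if $as_i>1$, and \emph{light} otherwise. Since $\sum_i|\Delta_i|\ge2\epsilon$, one of the two groups contributes at least $\epsilon$ to this sum.

\medskip\noindent\emph{Case I: the heavy symbols contribute at least $\epsilon$.}
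For heavy $i$ we have $a(p_i\wedge q_i)+1\le2as_i$, so Lemma \ref{lem:GHP} gives
\[
\E\sep(S_0)\gtrsim\sum_{i\text{ heavy}}\min\left\{\frac{\sqrt a\,\Delta_i^2}{\sqrt{s_i}},\ |\Delta_i|\right\}.
\]
Split the heavy symbols according to which term attains the minimum. On one part $\sum|\Delta_i|\ge\epsilon/2$. By Cauchy--Schwarz and $\sum_i\sqrt{s_i}\le\sqrt{2k}$, it follows that
\[
\E\sep(S_0)\gtrsim\min\big\{\epsilon^2\sqrt{a/k},\ \epsilon\big\}\ge\sqrt{h_\star}.
\]
By the sub-Gaussian bound, $\sep(S_0)\gtrsim\sqrt{h_\star}$ except with probability $e^{-cah_\star}$. Finally, $h(S_0)\ge\sep(S_0)^2/4$.

\medskip\noindent\emph{Case II: the light symbols contribute at least $\epsilon$.}
Let $\omega_i=ae^{-as_i}\E[1/(1+V_i)]$. Independently over $i$, the symbol $i$ lies in $S_+$ with probability $\omega_ip_i$ and in $S_-$ with probability $\omega_iq_i$, and never in both. Jensen's inequality and the identity $tq_i\,\E[1/(1+V_i)]=1-e^{-tq_i}$ give
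\begin{equation}\label{eq:omega}
\omega_i\ge\frac{ae^{-as_i}}{1+tq_i},\qquad\omega_iq_i\le\frac ate^{-as_i}.
\end{equation}
By the first bound and Cauchy--Schwarz,
\begin{equation}\label{eq:mu}
\sum_{i\text{ light}}\omega_i\Delta_i^2\ge\frac{a\epsilon^2}{e(k+t)}\ge\mu\eqdef\frac{a\epsilon^2}{2ek}.
\end{equation}

We first bound the separation. Let $D=\sep(S_+)-\sep(S_-)$ and $\lambda=t\mu/128$, and note that $\lambda\le a/2$. Then
\[
\log\E e^{-\lambda D}\le\sum_i\omega_i\Gamma_i,\qquad
\Gamma_i\eqdef p_i\big(e^{-\lambda\Delta_i}-1\big)+q_i\big(e^{\lambda\Delta_i}-1\big).
\]
There are two kinds of terms.
\begin{itemize}
\item If $\lambda s_i\le1/2$, then $\Gamma_i\le-\lambda\Delta_i^2+\lambda^2\Delta_i^2s_i\le-\lambda\Delta_i^2/2$. Every light symbol is of this kind, so by \eqref{eq:mu} these terms sum to at most $-\lambda\mu/2$.
\item If $\lambda s_i>1/2$, we use that only the summand of $\Gamma_i$ with coefficient $p_i\wedge q_i$ can be positive. Thus $\Gamma_i\le q_ie^{\lambda s_i}$, and by \eqref{eq:omega},
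\[
\omega_i\Gamma_i\le\frac ate^{-as_i/2}\le\frac2{ts_i}\le\frac{4\lambda}t.
\]
There are at most $4\lambda$ such symbols, so these terms sum to at most $16\lambda^2/t=\lambda\mu/8$.
\end{itemize}
Markov's inequality now gives
\[
\P(D\le\mu/4)\le e^{-\lambda\mu/8}=e^{-t\mu^2/1024}\le e^{-cah_\star}.
\]

Next we bound the size. By $e^x-1\le xe^x$ and \eqref{eq:omega},
\[
\log\E e^{a\,q(S_+\cup S_-)/2}\le\sum_i\omega_is_i\big(e^{aq_i/2}-1\big)\le\frac{a^2}{2t}\sum_is_i=\frac{a^2}t.
\]
Hence $\P(q(S_+\cup S_-)\ge4a/t)\le e^{-a^2/t}\le e^{-ah_\star}$, where we used $t\le k$.

Outside these two events, some $S\in\{S_+,S_-\}$ has $d\eqdef|\sep(S)|\ge\mu/8$ and $q(S)\le4a/t$. Since $\mu\le a/t$,
\[
h(S)\ge\frac{d^2}{2(p(S)+q(S))}\ge\frac{d^2}{4q(S)+2d}\ge\frac{(\mu/8)^2}{17a/t}\gtrsim\frac{at\epsilon^4}{k^2}\ge h_\star.
\]
The third step uses that $d^2/(4q(S)+2d)$ increases with $d$. \qed

\section{Omitted Proofs from Section \ref{sec:results}}

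In the first two proofs below, the observations from $p$ that the learner asks for are taken from $X$ or from the target sample. Under $H_0$ the latter have law $q$. This does no harm, because the tests of Lemma \ref{lem:test}, applied to held-out parts of the target sample and of $Y$, are valid for every $S$ and $f$. In particular they are calibrated, and only the error under $H_1$ has to be checked.

\subsection{Proof of Theorem \ref{thm:main}}

Let $g=L/(10240\nu)\le1$. By Corollary \ref{cor:score} we can learn $f$ with $G(f)\ge g$, except with probability $\delta/4$. Lemma \ref{lem:test}(b), with error $\delta/2$ and $v=C\nu$, proves part (a).

For part (b), put $\Lambda=\log(e\nu/L)\ge1$. If $G(f)\ge g$, Proposition \ref{prop:round} gives a family of sets with $\bar h\gtrsim L/(\nu\Lambda)$. With $v=C\nu\Lambda$ fresh observations from the target sample and from $Y$, Lemma \ref{lem:select} selects a set with $h\gtrsim L/(\nu\Lambda)$, except with probability $\delta/4$. Now apply Lemma \ref{lem:test}(a) with error $\delta/2$ and $v=C\nu\Lambda$. \qed

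\subsection{Proof of the upper bound in Theorem \ref{thm:discrete}}

Reserve half of each sample for testing. On the other half, apply Proposition \ref{prop:discrete} with $a$ and $b$ small constant multiples of $n_p\wedge n_q$ and $n_p\vee n_q$, exchanging $p$ and $q$ if necessary. Then $a\gtrsim\nu$ and $h_\star(a,b)\gtrsim h_\star(n_p,n_q)$.

Suppose that $\nu h_\star(n_p,n_q)\ge CL$ with $C$ large enough. Then $h(\hat S)\gtrsim h_\star(n_p,n_q)$ except with probability $\delta/2$, and Lemma \ref{lem:test}(a) applies with error $\delta/2$ and $v=\lfloor\nu/4\rfloor$. \qed

\subsection{Proof of Theorem \ref{thm:equiv}}

(a) Here $\nu=m$ and $n_p=n_q=n$. By Corollary \ref{cor:score}, $O(n)$ observations from each distribution give a score with $G(f)\gtrsim L/m$, except with probability $\delta/4$. Apply Lemma \ref{lem:test}(b) with error $\delta^{n/m}/2$. This requires $v\,G(f)\gtrsim nL/m$, so $v=Cn$ suffices.

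(b) Take the majority of $K=1921$ copies of the test. By Lemma \ref{lem:standard}(c), Proposition \ref{prop:score} applies with $N=Kn$, $\alpha=\delta^{Kn/(10m)}$ and $\beta=\delta^{K/10}$; the condition $\alpha\ge e^{-N}$ follows from $m\ge L$. We get $G(f)\ge L/(160m)$, except with probability $2\beta+2\alpha^{1/12}\le\delta/2$. Now compare $Z$ with fresh observations from $q$, using Lemma \ref{lem:test}(b) with error $\delta/2$ and $v=Cm$. \qed

\section{Lower bounds}\label{app:lower}

\subsection{Proof of Theorem \ref{thm:sharp}}

As in \cite[Lemma 3.6]{PJL22}, we use a pair whose Hellinger distance is spread over many scales of the likelihood ratio. Let $\mu$ be uniform on $[-1,1]$, let $\gamma\in(0,1/16]$, and put
\[
\theta(x)=\operatorname{sign}(x)\min\big\{1,\sqrt{\gamma/|x|}\big\},\qquad
\frac{\mathrm dp}{\mathrm d\mu}=1+\theta,\qquad\frac{\mathrm dq}{\mathrm d\mu}=1-\theta.
\]
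Then $\aff(p,q)=\mu\sqrt{1-\theta^2}\le1-\frac12\mu\theta^2=1-\frac\gamma2\log(e/\gamma)$. Let
\[
\nu=\left\lceil\frac{4L}{\gamma\log(e/\gamma)}\right\rceil,
\]
which tends to infinity as $\gamma\to0$. By Lemma \ref{lem:standard}(d), the law of a sample of size $\nu$ can be identified with error at most $\delta^2\le\delta/2$. This solves all three problems.

Since $|\theta(x)|\le\sqrt{\gamma/|x|}$, every set $S$ satisfies
\[
|\sep(S)|\le2\int_0^{\mu(S)}\sqrt{\gamma/u}\dd u=4\sqrt{\gamma\mu(S)},\qquad p(S)+q(S)=2\mu(S).
\]
Hence $h(S)\le8\gamma$. The same holds for the complement of $S$, so
\[
\aff\big(\ber(p(S)),\ber(q(S))\big)=1-\frac{h(S)+h(S^{\mathsf c})}2\ge1-8\gamma\ge e^{-16\gamma}.
\]

Consider a test as in the theorem, with $v$ held-out target observations. For some value of the training data, its conditional power at $(p,q)$ is at least $1-\delta$. Fix this value, and with it $S$. By calibration, the conditional type-I error is at most $\delta$. The remaining inputs of the test differ between the hypotheses only in the $v$ membership indicators. So Lemma \ref{lem:standard}(d) gives $e^{-32\gamma v}\le\delta^{1/5}$, that is, $v\ge L/(160\gamma)$. Finally, $\nu\le5L/(\gamma\log(e/\gamma))$ implies $\nu\log(e\nu/L)\le10L/\gamma$. \qed

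\subsection{Proof of the lower bound in Theorem \ref{thm:discrete}}

For $\GoF$ and $\TS$, the claim restates the known necessary condition
\[
\nX\gtrsim\frac1{\epsilon^2}\left(L+k\sqrt{\frac{L}{k\wedge\nY}}\right),
\]
proved in \cite{DGPP18} for $\nY=\infty$ and in \cite[Theorem 1.5]{DGKPP21} in general. For $\LF$ with $\nX=\nY$ it is proved in \cite{GHP23}.

For general sample sizes, we use Corollary \ref{cor:score} to reduce to constant error. We need the following result of \cite[Theorem 1 and Section 5]{KPS26}. Let $k\ge10$ and $\epsilon\le1/8$. If $\LF$ over $\PD(k)$ can be solved with error $1/3$ from simulated samples of sizes $a\le b$ and a target sample of size $s$, then, with universal constants,
\[
s\gtrsim\frac1{\epsilon^2}\qquad\text{and}\qquad
s(a+s)\gtrsim\frac{k}{\epsilon^4}\max\left\{1,\frac{k}{b\vee s}\right\}.
\]
When $s\le a$, this says that
\begin{equation}\label{eq:KPS}
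s\,h_\star(a,b)\gtrsim1.
\end{equation}

Suppose that $\LF$ can be solved with error $\delta$ and sizes $(\nX,\nY,m)$. We first check that $\nu\gtrsim L$. Take $p=(1/4,3/4,0,\dots,0)$ and $q=(3/4,1/4,0,\dots,0)$, and list the laws of the observations in $(X,Y,Z)$. The test distinguishes $(p,q,p)$ both from $(p,q,q)$ and from $(q,p,p)$. By Lemma \ref{lem:standard}(d), $m\gtrsim L$ and $2\nY\ge\nX+\nY\gtrsim L$. After multiplying all sizes by a constant, we may therefore assume $\nu\ge L$.

By Corollary \ref{cor:score}, $O(n_p)$ observations from $p$ and $O(n_q)$ from $q$ give a score with $G(f)\gtrsim L/\nu$, except with probability $1/16$. Use this score in Lemma \ref{lem:test}(b) with error $1/4$. This solves $\LF$ with error less than $1/3$, from simulated samples of sizes $Cn_p$ and $Cn_q$ and a target sample of size
\[
s\le C\nu/L\le C(n_p\wedge n_q).
\]
By \eqref{eq:KPS} and $h_\star(Ca,Cb)\le C^2h_\star(a,b)$, we conclude that $\nu\,h_\star(n_p,n_q)\gtrsim L$. \qed

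\end{document}
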